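# Degenerate Hessians and caustics in the spinfoam model with cosmological constant

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine where the Hessian of the vertex action of the Λ-SF spinfoam model degenerates, and what happens there. Consider boundary data made of five non-degenerate curved tetrahedra, with no shape matching assumed. The Hessian is degenerate if and only if the stationary point describes a flattened 4-simplex, that is, five points of the three-sphere or of the two-sheeted hyperboloid. This extends the theorem of Kamiński and Pan from non-degenerate Lorentzian 4-simplices to vector geometries and generalized tetrahedra, and proves their conjecture for the curved model. At a flattened simplex the corank is two. The local contribution is then enhanced by $k^{1/3}$, where $k$ is the Chern–Simons level, and has a profile bilinear in Airy functions. The only exception occurs when the five vertices are cospherical, and there the enhancement is $k^{1/2}$.

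## 1 Introduction

The semiclassical content of a spinfoam model is read from the stationary points of its vertex amplitude. In the Λ-SF model of Han [2] and Han and Pan [3], these points describe flat $SL(2,\mathbb C)$ connections on the graph complement $M_3=S^3\setminus\Gamma_5$. For suitable boundary data they encode a Lorentzian 4-simplex of constant curvature [4, 5].

The weight of a stationary point depends on its Hessian, and a degenerate Hessian can make that weight larger. In the Barrett–Crane model, degenerate configurations dominate the amplitude [8], and the Hessian degenerates even at some geometric configurations [9]. Degenerate Hessians also produce the Airy regime of the $6j$-symbol [10] and the umbilic caustics of the $9j$-symbol [11]. For the EPRL model, Kamiński and Sahlmann [7] proved non-degeneracy at non-degenerate 4-simplices.

The closest work to ours is that of Kamiński and Pan [1], and it is the only general result we know on the Hessian of the Λ-SF vertex. They prove non-degeneracy when the boundary data come from a non-degenerate 4-simplex with spacelike tetrahedra in de Sitter or anti-de Sitter space. They leave three cases open:

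1. Generalized (two-sheeted) tetrahedra, as defined in [5].
2. Vector geometries, that is, $SU(2)$ connections. They conjecture that the Hessian is non-degenerate whenever there are two such stationary points.
3. Coalescing stationary points, where they expect Airy-type behaviour.

We settle all three for the Λ-SF model, at the level of the contributions of individual stationary points.

### Description of the results

We call $SU(2)$ boundary data *regular* if no two face holonomies of a tetrahedron commute. Definition 3.1 gives the version for complex data. Non-degenerate spherical, hyperbolic and two-sheeted tetrahedra are all regular.

**Theorem 1.** *For regular boundary data, the stationary points define at most two flat connections, and the Hessian has corank 0 or 2. If there are two connections, the Hessian is non-degenerate at both. If the tetrahedra are non-degenerate, the Hessian is degenerate exactly when ten explicit $3\times3$ determinants of the boundary data vanish. For non-degenerate $SU(2)$ data, this happens exactly at flattened 4-simplices.*

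**Theorem 2.** *For regular boundary data, the contribution of a degenerate stationary point exceeds that of a non-degenerate one by a factor of exact order $k^{1/3}$ or $k^{1/2}$. In the first case the transition through the caustic is given by a product of Airy functions. At a flattened 4-simplex, the second case occurs exactly when the five vertices are cospherical.*

The formal statements are Theorems 4.1 and 4.2. The proof has three steps.

**1. Reduction to the restriction map.** Section 2 expresses the kernel of the Hessian, and the cubic and quartic terms along it, through the map that restricts a bulk connection to the five tetrahedra.

**2. Geometry of the kernel.** Section 3 shows that a kernel vector is a system of five flat tetrahedra with matching edge lengths. Their total signed volume controls the second variation of the areas.

**3. Application to the model.** Section 4 combines the two steps.

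The splitting of the Hessian into real and imaginary parts comes from [7], and the description of kernel vectors by tetrahedron-wise gauge transformations comes from [1]. The bound of two connections is known for geometric tetrahedra [4], following the flat case [6]; we reprove it for all regular data. The appearance of flat tetrahedra and of their volume has analogues in three-dimensional gravity [12, 13].

## 2 Stationary phase

### 2.1 Kernel of the Hessian

Let $F(\ell,q,\varphi)$ be a smooth real function of three groups of real variables. Assume that the components of $\partial_\varphi F$ have independent differentials along $\mathcal C=\{\partial_\varphi F=0\}$. Then $\mathcal C$ is a manifold, and we define on it the map
$$r=(\ell,\;q,\;\partial_qF).$$

Let $B(q)$ be a smooth complex function with $\operatorname{Im}B\ge0$. Assume that $\operatorname{Im}B$ vanishes only at $q^0$ and has a positive definite Hessian there. We consider the action
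$$S(\ell;w)=F(\ell,q,\varphi)+B(q),\qquad w=(q,\varphi)\in\mathbb R^N,\tag{2.1}$$
in which $\ell$ is a parameter.

A stationary point at $\ell=\ell^0$ is a point $w_*$ where $\partial_wS=0$ and $\operatorname{Im}S=0$. Equivalently, it is a point of $\mathcal C$ where $r=(\ell^0,q^0,p^0)$, with $p^0=-\partial_qB(q^0)$. Its local contribution is
$$I_k(\lambda)=\Big(\frac k{2\pi}\Big)^{N/2}\int\alpha(w,\lambda)\,e^{ikS(\ell^0+\lambda;\,w)}\,dw.\tag{2.2}$$
Here $\alpha$ is smooth, is supported in a sufficiently small neighbourhood of $(w_*,0)$, and does not vanish at that point. Write $\mathbf H=\mathbf H_1+i\mathbf H_2$ for the Hessian in $w$ at $w_*$, with $\mathbf H_1,\mathbf H_2$ real.

**Lemma 2.1.** *The kernel of $\mathbf H$ is the complexification of $\mathcal N=\ker Dr$.*

*Proof.* The matrix $\mathbf H_2$ is non-negative, with kernel $\{\dot q=0\}$. If $\mathbf H\dot w=0$, then
$$0=\operatorname{Im}\big(\overline{\dot w}^{\,T}\mathbf H\dot w\big)=\overline{\dot w}^{\,T}\mathbf H_2\dot w,$$
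so $\dot q=0$. For such vectors, $\mathbf H\dot w=0$ is the real linear system
$$F_{\varphi\varphi}\dot\varphi=0,\qquad F_{q\varphi}\dot\varphi=0.\tag{2.3}$$
The first equation says that $(0,0,\dot\varphi)$ is tangent to $\mathcal C$. The second says that it is annihilated by $Dr$. ∎

### 2.2 Reduced phase

Choose a real complement $\mathcal Y$ of $\mathcal N$ in $\mathbb R^N$ and write $w=w_*+y+z$, with $y\in\mathcal Y$ and $z\in\mathcal N$. Normalize the measures so that $dw=dy\,dz$. The restriction $\mathbf H_y$ of $\mathbf H$ to $\mathcal Y$ is invertible.

We use complex stationary phase with parameters [14, Theorem 7.7.12 and Lemma 7.7.8]. It gives, uniformly for small $(z,\lambda)$,
$$\Big(\frac k{2\pi}\Big)^{\dim\mathcal Y/2}\int\alpha\,e^{ikS}dy=\tilde\alpha(z,\lambda)\,e^{ik\phi(z,\lambda)}+O(k^{-1}).\tag{2.4}$$
The functions $\phi$ and $\tilde\alpha$ are smooth, and $\operatorname{Im}\phi\ge0$. The difference $\phi-S$ lies in the ideal generated by the components of $\partial_yS$. Moreover,
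$$\tilde\alpha_0:=\tilde\alpha(0,0)=\alpha(w_*,0)\det(\mathbf H_y/i)^{-1/2}\neq0.$$
Multiplying (2.4) by a cutoff, we may take $\tilde\alpha$ to have small support in $z$.

The Taylor series of $\phi$ is obtained by inserting the formal solution of $\partial_yS=0$ into $S$. Since $\mathbf Hz=0$, and $B$ does not vary along $\mathcal N$, this gives
$$\begin{aligned}\phi(z,\lambda)={}&\phi(0,\lambda)+F_{\ell\varphi}(\lambda,z)+\tfrac16D^3F(z,z,z)+\phi_4(z)\\&+O\big(|z|^5+|\lambda||z|^2+|\lambda|^2|z|\big),\end{aligned}\tag{2.5}$$
where
$$\phi_4(z)=\tfrac1{24}D^4F(z,z,z,z)-\tfrac12\beta^T\mathbf H_y^{-1}\beta,\qquad\beta=\tfrac12D^3F(z,z,\cdot)\big|_{\mathcal Y}.$$
The covector $\beta$ is real. Put $\psi(\lambda)=\operatorname{Re}\phi(0,\lambda)$. As $\operatorname{Im}\phi$ is non-negative and vanishes at the origin, $\phi(0,\lambda)=\psi(\lambda)+O(|\lambda|^2)$.

We will need the following rigidity condition.

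**(R)** *No smooth curve in $\mathcal C$ through the stationary point has both non-zero velocity and $r(\varepsilon)-r(0)=O(\varepsilon^3)$.*

**Lemma 2.2.**

(a) *Along any curve in $\mathcal C$ with velocity $z\in\mathcal N$, one has $D^3F(z,z,z)=-F_{\ell\varphi}(\ddot\ell,z)$.*

(b) *If this cubic form vanishes on $\mathcal N$ and (R) holds, then $\operatorname{Im}\phi_4(z)>0$ for all $z\neq0$.*

*Proof.* (a) Differentiate $\partial_\varphi F=0$ twice along the curve and contract with $z$. The terms containing $\ddot q$ and $\ddot\varphi$ vanish by (2.3).

(b) Put $\omega=\mathbf H_y^{-1}\beta$. Since $\beta$ is real, $\beta^T\omega=\bar\omega^T\overline{\mathbf H}\omega$. Hence
$$\operatorname{Im}\phi_4(z)=\tfrac12\,\bar\omega^T\mathbf H_2\,\omega\ge0.$$
Suppose this vanishes for some $z\ne0$. Then $\omega$ has no $q$-component. It follows that $\mathbf H_y\bar\omega=\beta$ as well, so $\omega$ is real.

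Consider the curve $w(\varepsilon)=w_*+\varepsilon z-\varepsilon^2\omega$ at $\ell=\ell^0$. It has $q=q^0$, and
$$\partial_wS=\varepsilon^2\big(\tfrac12D^3F(z,z,\cdot)-\mathbf H\omega\big)+O(\varepsilon^3).$$
The bracket vanishes on $\mathcal Y$ by the definition of $\omega$. It vanishes on $\mathcal N$ because $\mathbf H$ is symmetric and the cubic form is zero. Thus $\partial_\varphi F$ and $\partial_qF-p^0$ are $O(\varepsilon^3)$ along the curve.

Since $\partial_\varphi F$ is a submersion, a correction of order $\varepsilon^3$ moves the curve into $\mathcal C$. The corrected curve contradicts (R). ∎

### 2.3 Two-dimensional kernels

The relevant special function is the elliptic umbilic integral in its focal plane. It has the known evaluation [15, §36.2]
$$\Psi(\zeta)=\int_{\mathbb C}e^{i\operatorname{Re}(Z^3+\zeta Z)}d^2Z=2\pi^2\Big(\frac23\Big)^{2/3}\operatorname{Re}\Big[\operatorname{Ai}\Big(\frac{\zeta}{12^{1/3}}\Big)\operatorname{Bi}\Big(\frac{\bar\zeta}{12^{1/3}}\Big)\Big].\tag{2.6}$$
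In particular, $\Psi(0)>0$.

**Proposition 2.3.** *Suppose that $\mathcal N$ is identified with $\mathbb C$ so that*
$$\tfrac16D^3F(z,z,z)=\operatorname{Re}(\nu^3z^3),\qquad F_{\ell\varphi}(\lambda,z)=\operatorname{Re}\big(z\,\eta(\lambda)\big),$$
*where $\nu\in\mathbb C$ and $\eta$ is real-linear.*

(a) *If $\nu\ne0$, then uniformly for $\lambda=O(k^{-2/3})$,*
$$I_k(\lambda)=k^{1/3}e^{ik\psi(\lambda)}\,\frac{\tilde\alpha_0}{2\pi|\nu|^2}\Big[\Psi\big(k^{2/3}\eta(\lambda)/\nu\big)+o(1)\Big].$$

(b) *If $\nu=0$ and (R) holds, then uniformly for $\lambda=O(k^{-1})$,*
$$I_k(\lambda)=k^{1/2}e^{ik\psi(\lambda)}\,\frac{\tilde\alpha_0}{2\pi}\Big[\int_{\mathbb C}e^{i\phi_4(Z)}d^2Z+o(1)\Big],$$
*and the integral is non-zero.*

*Proof.* By (2.4),
$$I_k=\frac k{2\pi}\int\tilde\alpha\,e^{ik\phi}d^2z+O(1).$$

(a) Put $Z=k^{1/3}\nu z$, $\Phi_k=k(\phi-\psi)$ and $\zeta=k^{2/3}\eta(\lambda)/\nu$. By (2.5), $\Phi_k-\operatorname{Re}(Z^3+\zeta Z)\to0$ uniformly on bounded sets. It remains to control large $Z$.

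We have
$$\nabla_z\phi=\nabla_z\operatorname{Re}(\nu^3z^3)+O(|z|^3+|\lambda|),\qquad\nabla_z^2\phi=O(|z|+|\lambda|),$$
and $|\nabla\operatorname{Re}Z^3|=3|Z|^2$. Since the support of $\tilde\alpha$ is small, there are constants $R_0$ and $C$, independent of $k$, such that on this support, for $|Z|\ge R_0$,
$$|\nabla_Z\Phi_k|\ge|Z|^2,\qquad|\nabla_Z^2\Phi_k|\le C|Z|,\qquad|\nabla_Z\tilde\alpha|\le C|Z|^{-1}.$$

Cut the integral off smoothly at radius $R\geq R_0$. In the outer part, integrate by parts once with the vector field $\overline{\nabla\Phi_k}/(i|\nabla\Phi_k|^2)$. Because $|e^{i\Phi_k}|\le1$, the new integrand is $O(|Z|^{-3})$. The outer part is therefore $O(R^{-1})$, uniformly in $k$. The same bound holds for the oscillatory integral (2.6). Let $k\to\infty$, and then $R\to\infty$.

(b) Put $Z=k^{1/4}z$. Lemma 2.2(b) and (2.5) give $k\operatorname{Im}\phi\ge c|Z|^4-C$ on the support, with $c>0$. Also $k(\phi-\psi)\to\phi_4(Z)$ locally uniformly. Dominated convergence gives the formula. In polar coordinates,
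$$\int_{\mathbb C}e^{i\phi_4}d^2Z=\frac{\sqrt\pi}4\int_0^{2\pi}\big(-i\phi_4(e^{i\vartheta})\big)^{-1/2}d\vartheta.$$
The integrand has positive real part, so the integral is non-zero. ∎

## 3 Classical analysis of the Λ-SF model

### 3.1 Holonomy description

We use the description of [1, §3.2]. A flat connection on $M_3$ is a family of elements $g_{ab}=g_{ba}^{-1}\in SL(2,\mathbb C)$ on the edges of a 4-simplex with vertices $1,\dots,5$, taken modulo $g_{ab}\mapsto h_ag_{ab}h_b^{-1}$. Denote the space of these connections by $\mathcal M$.

Keeping only the $g_{ab}$ with $a,b\ne d$ gives a connection $m_d$ on the $d$-th four-holed sphere. We call it the $d$-th tetrahedron. Put
$$\rho(g)=(m_1,\dots,m_5),\qquad K_g=\ker D_g\rho.$$

Identify $\mathfrak{sl}(2,\mathbb C)$ with $\mathbb C^3$ by $u\mapsto-\frac i2u\cdot\vec\sigma$. Then $[u,u']=u\times u'$ and $\operatorname{tr}(uu')=-\frac12u\cdot u'$, where the dot product is bilinear. Write $R_{ab}=\operatorname{Ad}g_{ab}\in SO(3,\mathbb C)$. The face holonomies are
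$$H_{abc}=g_{ab}g_{bc}g_{ca}=\tfrac12\operatorname{tr}H_{abc}+A_{abc},\qquad A_{abc}\in\mathbb C^3.$$
Their traceless parts satisfy $A_{acb}=-A_{abc}$ and $A_{abc}=R_{ab}A_{bca}$.

**Definition 3.1.** Boundary data $m=(m_1,\dots,m_5)$ are

- *regular* if $A_{abc}^2\ne0$ and $(A_{abc}\times A_{abd})^2\neq0$ for all distinct $a,b,c,d$;
- *non-degenerate* if, in addition, $A_{abc},A_{acd},A_{adb}$ are always linearly independent;
- *unitary* if every $m_d$ has a representative in $SU(2)$.

Each condition involves one tetrahedron at a time. The spherical, hyperbolic and two-sheeted tetrahedra of [5] give non-degenerate unitary data, because their face holonomies are non-trivial rotations about normals that are independent at each vertex.

For regular data, the vectors $A_{abc}$, $A_{abd}$, $A_{abc}\times A_{abd}$ form a basis. Hence each $m_d$ is irreducible, and the moduli spaces are smooth at the points we consider.

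Whenever five letters $a,b,c,d,e$ occur together below, they form an **even** permutation of $1,\dots,5$. For an edge $ab$, define
$$\delta_{ab}(g)=\det(A_{abc},A_{abd},A_{abe}),\qquad D_{ab}=\det\big(A_{abi}\cdot A_{abj}\big)_{i,j\in\{c,d,e\}}.$$
Each entry of this Gram matrix is a function of a single tetrahedron:
$$A_{abi}\cdot A_{abj}=\operatorname{tr}H_{abi}\operatorname{tr}H_{abj}-2\operatorname{tr}(H_{abi}H_{abj}).$$
So $D_{ab}=D_{ba}$ is a holomorphic function of the boundary data, and
$$\delta_{ab}(g)^2=D_{ab}(\rho(g)).\tag{3.1}$$

Let $W$ be an oriented four-dimensional real vector space. It is either Euclidean, with $\sigma=1$, or of signature $(-+++)$, with $\sigma=-1$. If $X\cdot X=\sigma$, then $X^\perp$ is Euclidean, and we orient it by $\det(X,\cdot,\cdot,\cdot)$.

**Definition 3.2.** A *flattened 4-simplex* consists of five points $X_a\in W$ with $X_a\cdot X_a=\sigma$, any four of which are linearly independent. Let $\tau_{ab}:X_b^\perp\to X_a^\perp$ be the unique orientation-preserving isometry that fixes $\{X_a,X_b\}^\perp$ pointwise. A connection is *flattened* if, for some such simplex, $R_{ab}=\tau_{ab}$ in suitable oriented orthonormal frames. The simplex is *cospherical* if the $X_a$ lie in one affine hyperplane of $W$.

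On $S^3$, or within one sheet of the hyperboloid, $\tau_{ab}$ is parallel transport along the shortest geodesic. Cospherical points of $S^3$ lie on a round two-sphere. In hyperbolic space they lie on a sphere, a horosphere or an equidistant surface.

**Theorem 3.3.** *Let $m$ be regular and let $g\in\rho^{-1}(m)$.*

(a) *The fibre $\rho^{-1}(m)$ has at most two points.*

(b) *$\dim_{\mathbb C}K_g\le1$. If $K_g\ne0$, then all ten $D_{ab}(m)$ vanish and $\rho^{-1}(m)=\{g\}$.*

(c) *If $m$ is non-degenerate and all ten $D_{ab}(m)$ vanish, then $K_g\ne0$.*

(d) *If $m$ is non-degenerate and unitary, then $K_g\ne0$ if and only if $g$ is flattened.*

### 3.2 Reconstruction of the connection

**Lemma 3.4.** *For regular $m$, a point $g\in\rho^{-1}(m)$ is determined by $\delta_{12}(g)$. If $m$ is unitary and $\delta_{12}(g)$ is real, then $g$ is an $SU(2)$ connection.*

*Proof.* Choose the gauge $g_{1b}=1$. Then $g_{bc}=H_{1bc}$, and we write $A_{bc}=A_{1bc}$. Use the remaining conjugation to make $(g_{23},g_{24},g_{34})$ a chosen representative of $m_5$.

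The products of $A_{25}$ with the basis $A_{23},A_{24},A_{23}\times A_{24}$ are given by $m_4$, $m_3$ and $\delta_{12}$. The trace of $g_{25}$ is also known, so $g_{25}$ is determined.

Next, $m_4$ gives the trace of $g_{35}$ and the products of $A_{35}$ with the basis $A_{23},A_{25},A_{23}\times A_{25}$. This determines $g_{35}$. In the same way, $m_3$ determines $g_{45}$.

In the unitary case, take the representative of $m_5$ in $SU(2)$. Then all the bases, products and traces above are real, so every $g_{bc}$ lies in $SU(2)$. ∎

### 3.3 Triads and stresses

For a face $f=\{a,b,c\}$, regularity allows us to write
$$H_{abc}=\exp(\theta_fn_{abc}),\qquad n_{abc}^2=1,\qquad n_{acb}=-n_{abc},\qquad n_{abc}=R_{ab}n_{bca}.$$
Then $A_{abc}=2\sin(\theta_f/2)\,n_{abc}$, and the vectors fixed by $\operatorname{Ad}H_{abc}$ are the multiples of $n_{abc}$. The $\theta_f$ are locally holomorphic functions on $\mathcal M$. For a geometric tetrahedron they are the face areas, up to sign and multiples of $2\pi$.

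Describe tangent vectors by $\xi_{ab}=\dot g_{ab}g_{ab}^{-1}$, so that $\xi_{ba}=-R_{ba}\xi_{ab}$. Differentiating $\operatorname{tr}H_{abc}=2\cos(\theta_f/2)$ gives
$$d\theta_f(\xi)=n_{abc}\cdot\xi_{ab}+n_{bca}\cdot\xi_{bc}+n_{cab}\cdot\xi_{ca}.\tag{3.2}$$

A *triad* is a family of vectors $u_{da}\in\mathbb C^3$, $d\ne a$, such that for distinct $a,b,d,e$
$$u_{da}-u_{ea}=R_{ab}(u_{db}-u_{eb}).\tag{3.3}$$
It is *trivial* if $u_{da}$ does not depend on $d$. Geometrically, a triad attaches to each vertex $a$ a flat tetrahedron with corners $u_{da}$, and $R_{ab}$ matches one face of each of two such tetrahedra. Define
$$\mathcal V_a=\det(u_{ca}-u_{ba},\,u_{da}-u_{ba},\,u_{ea}-u_{ba}),\qquad\mathcal V=\sum_a\mathcal V_a.\tag{3.4}$$
Thus $\mathcal V$ is six times the total signed volume.

A *stress* is a vector $t=(t_f)\in\mathbb C^{10}$ such that, for every edge $ab$,
$$\sum_{c\neq a,b}t_{\{a,b,c\}}\,n_{abc}=0.\tag{3.5}$$
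By (3.2), stresses are exactly the linear relations $\sum_ft_f\,d\theta_f=0$ on $T_g\mathcal M$.

**Lemma 3.5.** *For regular data, the formulas*
$$\xi_{ab}=u_{da}-R_{ab}u_{db},\qquad u_{da}-u_{ea}=t_{\{a,b,c\}}\,n_{abc}\tag{3.6}$$
*identify three spaces: $K_g$, the triads modulo trivial ones, and the stresses. Every component of a non-zero stress is non-zero. In particular, these spaces have dimension at most one.*

*Proof.* A vector $\xi$ lies in $K_g$ exactly when it is an infinitesimal gauge transformation on each tetrahedron $d$. This is the first formula of (3.6), for all $a,b\neq d$. The $u_{da}$ are unique by irreducibility. The condition that the right side does not depend on $d$ is (3.3). By uniqueness, $\xi$ is globally pure gauge exactly when the triad is trivial.

Given a triad, put $E_{abc}=u_{da}-u_{ea}$. Then $E_{acb}=-E_{abc}$, and (3.3) says that $E_{abc}=R_{ab}E_{bca}$. Hence $E_{abc}$ is fixed by $\operatorname{Ad}H_{abc}$, and it equals $t_fn_{abc}$ with $t_f$ depending only on the face. Equation (3.5) is the identity
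$$(u_{da}-u_{ea})+(u_{ea}-u_{ca})+(u_{ca}-u_{da})=0.$$

Conversely, fix $a$. A stress assigns a vector antisymmetrically to each pair $(d,e)$ of the other four labels. By (3.5), these vectors sum to zero around each triple of labels. They are therefore the differences of four points $u_{da}$, unique up to translation, and (3.3) holds.

Finally, the three axes in (3.5) are pairwise independent. If $t_f=0$, then $t$ vanishes on every face that shares an edge with $f$, and hence on all faces. ∎

### 3.4 Proof of Theorem 3.3

**(a)** By (3.1), $\delta_{12}$ takes at most two values on the fibre. Apply Lemma 3.4.

**(b)** The dimension bound is Lemma 3.5. A non-zero stress makes the three axes at each edge dependent, so all $D_{ab}(m)$ vanish. Then $\delta_{12}=0$ on the whole fibre, and Lemma 3.4 shows that the fibre is one point.

**(c)** Fix $a$. For each $b\ne a$, the three axes $n_{abc}$ span a plane. Choose a non-zero vector $e_b$ orthogonal to it. Up to scale, $e_b,e_c,e_d$ form the basis dual to $n_{acd},n_{adb},n_{abc}$. Hence any three of the four vectors $e_b$ are independent.

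Choose four affine planes with these normals and no common point. Let $u_{da}$ be the intersection of the three planes with labels other than $d$. The difference $u_{da}-u_{ea}$ is non-zero and orthogonal to $e_b$ and $e_c$. It therefore equals $t^{(a)}_fn_{abc}$ with $t^{(a)}_f\neq0$. These numbers solve (3.5) on the four edges at $a$.

On an edge $ab$, the solutions of (3.5) form a line. Hence $t^{(a)}_f=c_{ab}t^{(b)}_f$ for the three faces containing $ab$, with a common factor $c_{ab}\ne0$. Going around a face gives $c_{ab}c_{bc}c_{ca}=1$, so $c_{ab}=c_a/c_b$ for suitable $c_a\neq0$. Then $t_f=t_f^{(a)}/c_a$ is a well-defined non-zero stress.

**(d)** Suppose that $g$ is flattened. Choose five affine hyperplanes $P_a\subset W$ with normals $X_a$ and no common point. They bound a flat 4-simplex with vertices $U_d=\bigcap_{a\ne d}P_a$. Pick $O_a\in P_a$ and put
$$u_{da}=U_d-O_a\in X_a^\perp.\tag{3.7}$$
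For $a,b\notin\{d,e\}$, the vector $U_d-U_e$ lies in $\{X_a,X_b\}^\perp$, so it is fixed by $\tau_{ab}$. Thus (3.7) is a non-trivial triad, and $K_g\neq0$.

Conversely, suppose that $K_g\ne0$. By (b) and Lemma 3.4, we may take $g$ in $SU(2)$. The system (3.5) is then real, so there is a real non-trivial triad. Its five tetrahedra have non-zero volume, because $m$ is non-degenerate and every $t_f$ is non-zero.

Let $W=\{x\in\mathbb R^5:\sum x_d=0\}$ and $W_a=\{x\in W:x_a=0\}$. Define isomorphisms
$$j_a:W_a\to\mathbb R^3,\qquad j_ax=\sum_{d\ne a}x_du_{da}.$$
By (3.3), $j_a=R_{ab}j_b$ on the plane $W_a\cap W_b$. The squared distances $s_{de}=|u_{da}-u_{ea}|^2$ do not depend on $a$. The quadratic form
$$-\sum_{d<e}s_{de}\,x_dx_e$$
on $W$ restricts to $|j_ax|^2$ on each hyperplane $W_a$. It is therefore Euclidean, Lorentzian, or has a one-dimensional radical.

Suppose it has a radical. Each $j_a$ then induces an isometry $\bar j_a$ from the quotient of $W$ by the radical to $\mathbb R^3$. Three of these five isometries, say those labelled $a,b,c$, induce the same orientation. The rotations $R_{ab}$ and $\bar j_a\bar j_b^{-1}$ agree on a plane, so they are equal. The same holds for $bc$ and $ca$. Hence $\operatorname{Ad}H_{abc}=1$, which contradicts regularity.

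In the other two cases, $W_a=X_a^\perp$ for a vector with $X_a\cdot X_a=\sigma$. Orient $W$, and choose the sign of $X_a$ so that $j_a$ preserves orientation. Any four of the $X_a$ are independent, because any four coordinates on $W$ are independent. The map $j_a^{-1}R_{ab}j_b$ is an orientation-preserving isometry that fixes $W_a\cap W_b$ pointwise. It therefore equals $\tau_{ab}$. ∎

### 3.5 Second variation

**Lemma 3.6.** *Let $m$ be regular. Let $u$ be a non-trivial triad, with stress $t$ and tangent vector $\xi$. Along any smooth curve in $\mathcal M$ with velocity $\xi$,*
$$\dot\delta_{ab}\ne0,\qquad\sum_ft_f\,\ddot\theta_f=-\mathcal V.\tag{3.8}$$

*Proof.* Introduce the vectors
$$\Sigma_{ab}=u_{ca}\times u_{da}+u_{da}\times u_{ea}+u_{ea}\times u_{ca}.$$
With $E_{abc}=u_{da}-u_{ea}$ as before,
$$\Sigma_{ab}=E_{abc}\times E_{abd}=E_{abd}\times E_{abe}=E_{abe}\times E_{abc}.$$
Regularity gives $\Sigma_{ab}^2\neq0$, and (3.3) gives $R_{ab}\Sigma_{ba}=-\Sigma_{ab}$.

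*First variation.* Write $A_{abc}=\kappa_cE_{abc}$, with $\kappa_c\ne0$. On tetrahedron $d$, the vector $\xi$ is a gauge transformation, so
$$\dot A_{abc}=u_{da}\times A_{abc}=-\kappa_c\,u_{da}\times u_{ea}.$$
The same holds after cyclic permutations of $c,d,e$. Differentiating the determinant gives
$$\dot\delta_{ab}=-\kappa_c\kappa_d\kappa_e\,\Sigma_{ab}^2\neq0.$$

*Second variation.* The function $\sum t_f\theta_f$ has zero differential at $g$, so its second derivative depends only on $\xi$. We may use the curve $g_{ab}(\varepsilon)=e^{\varepsilon\xi_{ab}}g_{ab}$. On tetrahedron $d$, the Baker–Campbell–Hausdorff formula gives
$$g_{ab}(\varepsilon)=e^{\varepsilon u_{da}}\,e^{\frac12\varepsilon^2\chi_{ab}}\,g_{ab}\,e^{-\varepsilon u_{db}}+O(\varepsilon^3),$$
where
$$\chi_{ab}=u_{da}\times R_{ab}u_{db}=\xi_{ab}\times u_{da}.$$
The outer factors form a gauge transformation. Hence $\ddot\theta_f=d\theta_f(\chi)$ for $f=\{a,b,c\}$. By (3.2), $t_f\ddot\theta_f$ is the sum, over cyclic permutations of $a,b,c$, of
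$$(u_{da}-u_{ea})\cdot(\xi_{ab}\times u_{da})=-\xi_{ab}\cdot(u_{da}\times u_{ea}).$$
Summing over all even permutations counts each face twice. Therefore
$$2\sum_ft_f\ddot\theta_f=-\sum_{a\ne b}\xi_{ab}\cdot\Sigma_{ab}.$$

Put $\Delta_{ab}=\det(u_{ca},u_{da},u_{ea})=u_{da}\cdot\Sigma_{ab}$. From (3.6) and $R_{ab}\Sigma_{ba}=-\Sigma_{ab}$ we get
$$\xi_{ab}\cdot\Sigma_{ab}=\Delta_{ab}+\Delta_{ba}.$$
Expanding (3.4) multilinearly gives $\mathcal V_a=\sum_{b\ne a}\Delta_{ab}$. This proves (3.8). ∎

By Lemma 3.5, the vanishing of $\mathcal V$ does not depend on the choice of non-trivial triad.

**Lemma 3.7.** *For a flattened connection with regular boundary data, $\mathcal V=0$ if and only if the simplex is cospherical.*

*Proof.* Use the triad (3.7). The covector
$$\det(\,\cdot\,,U_c-U_b,U_d-U_b,U_e-U_b)$$
vanishes on $X_a^\perp$ and takes the value $\mathcal V_a\neq0$ on $X_a$. It is therefore dual to $\sigma\mathcal V_aX_a$. These five covectors sum to zero, because the boundary of a simplex is closed. Hence $\sum_a\mathcal V_aX_a=0$. Up to scale, this is the only linear relation among the $X_a$.

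It follows that the system $Y\cdot X_a=1$, $a=1,\dots,5$, has a solution $Y\in W$ exactly when $\sum_a\mathcal V_a=0$. The $X_a$ span $W$, so they cannot lie in a hyperplane through the origin. ∎

## 4 Semiclassical analysis of the Λ-SF model

### 4.1 The vertex action

After Poisson summation, the vertex amplitude of [2, 3] is expressed by oscillatory integrals with action
$$S=S_U+S_{M_3}-\overline{S_{\rm coh}},$$
in which the ten Fenchel–Nielsen lengths are held fixed. As in [1], the singular points of $S_{M_3}$ are excluded from the domain. We use the following properties of the model, which are collected in [1, §§4.1–4.3].

**(M1)** The phase space has complex Darboux coordinates consisting of ten length–twist pairs and one Fock–Goncharov pair for each tetrahedron. The lengths are logarithms of eigenvalues of the face holonomies. After an affine change, and a choice of signs of the axes, they are our $\theta_f$. We denote their conjugates by $T_f$, and the real positions and momenta of the other five pairs by $(q,p)$. Each tetrahedron has its four lengths and its Fock–Goncharov pair as local coordinates.

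**(M2)** The function $F=S_U+S_{M_3}$ is real, and $S_U$ generates an affine symplectic transformation. Thus $F(\theta,q,\varphi)$ is a non-degenerate generating family, where $\varphi$ denotes the remaining integration variables. It generates the complex Lagrangian submanifold of connections that extend to $M_3$. We absorb constants, including the Barbero–Immirzi factor, into $T_f$, so that on $\mathcal C$
$$p=\partial_qF,\qquad\partial_\theta F\cdot\dot\theta=\operatorname{Re}\sum_fT_f\dot\theta_f.$$

**(M3)** The term $B=-\overline{S_{\rm coh}}$ depends only on $q$ and is a coherent state action peaked at $(q^0,p^0)$, as in Section 2.1. The values $(\theta^0,q^0,p^0)$ specify the boundary data $m$.

The map from Darboux coordinates to flat connections pulls one non-degenerate symplectic form back to another. It is therefore a local biholomorphism at every irreducible connection. This argument is given in [1, §4.2] for geometric connections, and it applies unchanged to regular data.

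Consequently $S$ has the form (2.1), with $\ell=\theta\in\mathbb C^{10}\cong\mathbb R^{20}$. Near a stationary point, $\mathcal C$ is identified with an open subset of $\mathcal M$, and $r$ is the map $\rho$ written in coordinates.

### 4.2 Hessian analysis

**Theorem 4.1 (Theorem 1).** *Let $m$ be regular. Consider a stationary point with flat connection $g$ and Hessian $\mathbf H$.*

1. *The stationary points for $m$ define at most two flat connections.*
2. *The corank of $\mathbf H$ is $2\dim_{\mathbb C}K_g\in\{0,2\}$.*
3. *If two distinct connections have boundary data $m$, or if some $D_{ab}(m)\ne0$, then $\det\mathbf H\ne0$.*
4. *If $m$ is non-degenerate, then $\det\mathbf H=0$ if and only if all ten $D_{ab}(m)$ vanish.*
5. *If $m$ is non-degenerate and unitary, then $\det\mathbf H=0$ if and only if $g$ is flattened.*

*Proof.* Under the identification above, $\mathcal N$ is $K_g$ regarded as a real vector space. Apply Lemma 2.1 and Theorem 3.3. ∎

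Part 3 contains the theorem of [1], since a non-degenerate Lorentzian 4-simplex gives two connections related by parity [4]. It also covers a pair of stationary connections built from generalized tetrahedra, and a pair of vector geometries. The latter is the conjecture of [1] for the curved model.

### 4.3 Asymptotics at degenerate points

The areas of the model are quantized with spacing of order $1/k$. We therefore let them differ from $\theta^0$ by $\lambda\in\mathbb C^{10}$, and keep $(q^0,p^0)$ fixed.

**Theorem 4.2 (Theorem 2).** *Let $m$ be regular, and let $I_k(\lambda)$ be the local contribution (2.2) of a stationary point with connection $g$. When $K_g\neq0$, choose a non-trivial triad, with stress $t$ and volume $\mathcal V$. Uniformly for $\lambda=O(1/k)$, the quantity $k^{-\kappa}|I_k(\lambda)|$ tends to a positive limit, where*
$$\kappa=\begin{cases}0&\text{if }K_g=0,\\[2pt]1/3&\text{if }K_g\ne0\text{ and }\mathcal V\ne0,\\[2pt]1/2&\text{if }K_g\ne0\text{ and }\mathcal V=0.\end{cases}$$
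*For a flattened connection, the last case occurs exactly when the simplex is cospherical.*

*In the middle case there is a constant $\mu\ne0$ such that, with $\nu^3=\mu\mathcal V/6$ and uniformly for $\lambda=O(k^{-2/3})$,*
$$I_k(\lambda)=k^{1/3}e^{ik\psi(\lambda)}\frac{\tilde\alpha_0}{2\pi|\nu|^2}\Big[\Psi\Big(k^{2/3}\,\frac\mu\nu\sum_ft_f\lambda_f\Big)+o(1)\Big].\tag{4.1}$$
*Here $\Psi$ is the Airy bilinear (2.6), and $\psi$ and $\tilde\alpha_0$ are defined in Section 2.2.*

*Proof.* If $K_g=0$, the claim is (2.4) with $\mathcal N=0$. Otherwise, let $\xi$ be the tangent vector of the triad, and identify $\mathcal N$ with $\mathbb C$ by $z\mapsto z\xi$.

*The linear term.* The vector $\xi$ changes only the twists, with some velocity $\dot T\neq0$. It is tangent to a complex Lagrangian submanifold, so $\sum_f\dot T_f\,d\theta_f=0$ on $T_g\mathcal M$. Thus $\dot T$ is a stress, and Lemma 3.5 gives $\dot T=\mu t$ with $\mu\ne0$. The twists are holomorphic, so $z\xi$ has twist velocity $z\mu t$. By (M2),
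$$F_{\theta\varphi}(\lambda,z)=\operatorname{Re}\Big(\mu z\sum_ft_f\lambda_f\Big).$$

*The cubic term.* Apply Lemma 3.6 to the triad $zu$. Along a curve with velocity $z\xi$ it gives $z\sum_ft_f\ddot\theta_f=-z^3\mathcal V$. By Lemma 2.2(a),
$$D^3F(z,z,z)=\operatorname{Re}(\mu\mathcal Vz^3).$$

*Condition (R).* Suppose that a curve with non-zero velocity had $r(\varepsilon)-r(0)=O(\varepsilon^3)$. Its velocity would lie in $K_g$. Since $D_{12}$ is a smooth function of $r$ and vanishes at $m$, we would have $D_{12}=O(\varepsilon^3)$ along the curve. But (3.1) and Lemma 3.6 give
$$D_{12}=\dot\delta_{12}^{\,2}\,\varepsilon^2+O(\varepsilon^3),\qquad\dot\delta_{12}\ne0.$$
Hence (R) holds.

The theorem now follows from Proposition 2.3, the inequality $\Psi(0)>0$, and Lemma 3.7. ∎

**Remark 4.3 (both cases occur).** Take five points of $S^3$, any four of them linearly independent. Each face holonomy is a rotation about the face normal by the area, which lies in $(0,2\pi)$. The boundary data are therefore five ordinary non-degenerate spherical tetrahedra. A generic choice has $\mathcal V\neq0$. Five points on a small round sphere, no four on a circle, have $\mathcal V=0$.

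These connections are not singular points of the bulk coordinates. At each vertex, the six axes are the edge directions of a flat tetrahedron, so they are pairwise non-parallel. The six framing lines of each ideal octahedron are then distinct, and no cross-ratio equals $0$, $1$ or $\infty$.

**Remark 4.4 (a single connection does not imply degeneracy).** The $SU(2)$ connections form a 15-dimensional family, while the flattened ones depend on $15-6=9$ parameters. By Lemma 3.6, the equation $\delta_{12}=0$ defines a 14-dimensional submanifold of $SU(2)$ connections near each example of Remark 4.3. By Lemma 3.4, each of its points is the only connection with its boundary data. Outside the nine-parameter flattened family, the Hessian at these points is nevertheless non-degenerate.

## 5 Conclusion and discussion

The theorem of Kamiński and Pan gives a sufficient condition for non-degeneracy of the Hessian. We have obtained a necessary and sufficient one for all boundary data made of non-degenerate tetrahedra, and have found the leading asymptotics wherever it fails. For the three cases left open in [1], the answers are as follows.

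1. **Generalized tetrahedra.** They obey the same criterion as ordinary tetrahedra.
2. **Vector geometries.** The Hessian is non-degenerate whenever there are two connections. More strongly, it is non-degenerate outside a nine-parameter subset of the fifteen-parameter family of vector geometries.
3. **Coalescing stationary points.** The generic profile is (4.1), with enhancement $k^{1/3}$. At cospherical simplices the cubic term vanishes and the enhancement is $k^{1/2}$. No larger local enhancement is possible for regular data.

Apart from the statements about $SU(2)$ connections and flattened simplices, the arguments do not use unitarity. They therefore also apply to regular $SL(2,\mathbb R)$ boundary data, such as those of the Lorentzian tetrahedra of [16] with non-null faces and edges, in any model satisfying (M1)–(M3).

Three questions remain outside our results. First, Theorem 4.2 concerns contributions localized at stationary points. The non-compact tails of the full integral and the singular points of the bulk action are not estimated here, just as in [1]. Second, we do not treat tetrahedra with commuting face holonomies, where the proof of the corank bound no longer applies. Third, the conjecture of [1] also has a version for the flat EPRL model, which we do not address.
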